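\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\env}{\mathrm{U}}
\newcommand{\Hf}{\mathrm{H}}
\newcommand{\aut}{\mathrm{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ra}{\triangleleft}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}

\title{Maximally extended $\alg{sl}(2|2)$\\ from a five-dimensional module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beisert, de Leeuw and Hecht embedded q-deformed centrally extended $\alg{sl}(2|2)$
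into a one-parameter family of quasi-triangular Hopf algebras and found the universal R-matrix.
We give a short proof of their result.
The algebra arises from $\env_q(\alg{sl}(2|1))$ by adjoining a five-dimensional
indecomposable module and its dual.
Its consistency comes down to one quadratic relation,
and the dilogarithm in the R-matrix to one first-order differential equation.
No ansatz for the Hopf structure and no contraction limit is needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A quasi-triangular Hopf algebra supplies integrable models in all of its representations at once,
because its universal R-matrix obeys
\begin{equation}
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}
\end{equation}
in the algebra itself. For a q-deformed simple Lie algebra, $\cR$ comes from the
quantum double of a Borel sub-algebra \cite{Drinfeld}.

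The R-matrix of the Hubbard model \cite{Shastry} and of AdS/CFT scattering lies outside this class.
Its symmetry is $\alg{psl}(2|2)$ with three central charges \cite{Bsu22,BAna},
which was q-deformed by Beisert and Koroteev \cite{BK}.
The central charges prevent this algebra from being the double of its Borel half.
Beisert, de Leeuw and Hecht \cite{BdLH} removed the obstruction by adding three boost generators.
They obtained a family of Hopf algebras
\begin{equation}
\env_{q,\kappa}\bigl(\alg{sl}(2)\ltimes\alg{psl}(2|2)\ltimes\mathbb{C}^3\bigr)
\end{equation}
with a free parameter $\kappa$, and a universal R-matrix containing a dilogarithm.

\medskip

We know of two derivations.
The original one starts from an eight-parameter ansatz, dualizes it repeatedly
and imposes the Hopf algebra axioms.
For the R-matrix it solves a recursion for the pairing of monomials, inverts that pairing,
and recombines exponentials by the Baker--Campbell--Hausdorff formula.
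The second, by Beisert, Hecht and Hoare \cite{BHH}, contracts
q-deformed $\alg{d}(2,1;\epsilon)\times\alg{sl}(2)$.
It takes the quantum exceptional superalgebra and its R-matrix as input.
One then has to show that all divergences cancel in the limit,
which for the R-matrix uses the asymptotics of the q-dilogarithm.

In this paper we delete the last node of the Dynkin diagram instead.
What remains is an ordinary $\alg{sl}(2|1)$.
The deleted positive generators, among them one boost and one central charge,
form a five-dimensional module whose structure fits on one line.
Majid's double-bosonization \cite{Majid} turns this module into a quasi-triangular Hopf algebra
once a single quadratic relation has been checked.
The unusual commutators and coproducts of \cite{BdLH} are then read off
from the $\alg{sl}(2|1)$ R-matrix acting on the module.
The unusual factor of the universal R-matrix follows from an analogue of the
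difference equation of the q-exponential.

The theorem is that of \cite{BdLH}, and only the proof is new.
Building quantum groups node by node, and the braided factorials and derivatives used below,
are due to Majid \cite{Majid}; see also \cite{HuHu}.
Our two auxiliary lemmas are variants of familiar facts on ordered bases
\cite{KT,Ufer}, \cite[App.~B]{BdLH}, and we prove them in full.
Apart from double-bosonization we use only generalities on twists and doubles \cite{Drinfeld}.

\medskip

Sec.~\ref{sec:general} sets up the construction and applies it to $\alg{sl}(2|1)$.
Sec.~\ref{sec:statement} states the result.
We build the Hopf algebra in Sec.~\ref{sec:extend} and compute its R-matrix in Sec.~\ref{sec:R}.
In Sec.~\ref{sec:classical} the classical limit shows that the algebra is a double
and that it is minimal. The two lemmas are proved in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
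\section{Hopf algebras by double-bosonization}
\label{sec:general}

We work over $\Bbbk=\mathbb{C}[[\hbar]]$, with $\hbar$-adically complete algebras, and put
\begin{equation}
q=e^\hbar,\qquad t=q-q^{-1},\qquad [n;q]=\frac{1-q^n}{1-q},\qquad
\exp_q(x)=\sum_{n\ge0}\frac{x^n}{[n;q]!}\,.
\end{equation}
Commutators, tensor products, pairings and the flip $\tau$ are $\mathbb{Z}_2$-graded.
A universal R-matrix is an invertible element with
\begin{equation}\label{eq:axioms}
\Delta^{\mathrm{cop}}(a)\cR=\cR\Delta(a),\qquad
(\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad
(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{equation}

\subsection{Adjoining a module}

Let $\Hf$ be a topologically free Hopf algebra with coproduct $\bar\Delta$, antipode $\bar S$
and universal R-matrix $\cS\equiv1\bmod\hbar$.
Let $W$ be a right $\Hf$-module, free of finite rank over $\Bbbk$.
Its dual $W^*$ is a left module, with $\langle w\ra h,f\rangle=\langle w,h\la f\rangle$.

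\paragraph{Braided symmetric algebras.}
The braiding $\Psi(u)=\tau(u\ra\cS^{-1})$ of $W\otimes W$ commutes with the action of $\Hf$,
so $\ker(1+\Psi)$ is a submodule.
We call $W$ \emph{flat} if this kernel reduces modulo $\hbar$ to the whole
graded exterior square $\Lambda^2W$.
The transpose $\Psi^{\mathsf T}$ then has the same property,
because the two kernels are direct summands of equal rank. Put
\begin{equation}
\B^+=T(W)/\langle\ker(1+\Psi)\rangle,\qquad
\B^-=T(W^*)/\langle\ker(1+\Psi^{\mathsf T})\rangle .
\end{equation}
These algebras are paired in degree $n$ by the braided factorial
\begin{equation}\label{eq:pairing}
(u,v)=\sum_{\pi\in S_n}\langle\Psi_\pi u,v\rangle .
\end{equation}
Here $\Psi_\pi$ is the product of braidings along a reduced word for $\pi$,
and $\langle\,,\rangle$ pairs the tensor factors in order.

For flat $W$, the ordered monomials without repeated odd letters span $\B^\pm$.
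Their Gram matrix is invertible, since modulo $\hbar$ it is that of the symmetric algebra.
Hence they are bases and the pairing is perfect.
Thus $\B^\pm$ are the quotients of the tensor algebras by the radicals of \eqref{eq:pairing},
which are dual braided Hopf algebras.
With bases $(b_i,b^j)=\delta_i^j$, their canonical element is
\begin{equation}
\Theta_W=\sum\nolimits_i(-1)^{|b_i|}\,t^{\deg b_i}\,b_i\otimes b^i .
\end{equation}

\begin{theorem}[Majid]\label{thm:majid}
Let $W$ be flat, and write $\cS_{21}^{-1}=\sum s\otimes s'$ and $\cS_{21}=\sum r\otimes r'$.
There is a Hopf algebra which contains $\Hf$ as a Hopf sub-algebra and $\B^\pm$ as sub-algebras,
and onto which $\B^-\otimes\Hf\otimes\B^+$ is mapped bijectively by multiplication.
It is determined by the following relations, where $w\in W$, $f\in W^*$, $h\in\Hf$:
\begin{gather}
w\ra h=(-1)^{|w||h_{(1)}|}\bar S(h_{(1)})\,w\,h_{(2)},\qquad
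h\la f=(-1)^{|f||h_{(2)}|}h_{(1)}\,f\,\bar S(h_{(2)}),
\label{eq:adjoint}\\
t\,[w,f]=\sum(-1)^{|f||s'|}\langle w\ra s,f\rangle\,s'
-\sum(-1)^{|w||r|}\,r\,\langle w,r'\la f\rangle,
\label{eq:cross}\\
\bar\Delta w=1\otimes w+\sum(w\ra s)\otimes s',\qquad
\bar\Delta f=f\otimes1+\sum r\otimes(r'\la f).
\label{eq:copro}
\end{gather}
The element $\cS\,\Theta_W$ is a universal R-matrix for it.
\end{theorem}

This is \cite[Thm.~3.2]{Majid} with the quasi-triangular structure given in the same section;
both are restated in \cite[Sec.~2.3]{AzizMajid}.
Majid's initial and final R-matrices are our $\cS_{21}^{-1}$ and $(\cS\Theta_W)_{21}^{-1}$.
His proof is a formal consequence of the Hopf algebra axioms,
so it holds over $\Bbbk$ and with the graded sign rule.
We have divided his $f$ by $t$, which is allowed because the right-hand side of
\eqref{eq:cross} is divisible by $\hbar$. This rescaling also makes $\Theta_W$ converge.

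\subsection{Adding simple roots}

\paragraph{Cartan sub-algebra.}
Let $\alg{h}$ have the basis $H_\aut,H_1,H_2,H_3$, and define three simple roots
and an element $C$ by
\begin{equation}
\bigl(\alpha_j(H_i)\bigr)_{i=\aut,1,2,3;\ j=1,2,3}=
\begin{pmatrix}0&1&0\\2&-1&0\\-1&0&1\\0&1&-2\end{pmatrix},
\qquad C=\tfrac12H_1+H_2+\tfrac12H_3 .
\end{equation}
For $\kappa\in\mathbb{C}$ put
\begin{equation}
\Omega=\tfrac12H_1\otimes H_1-\tfrac12H_3\otimes H_3+C\otimes H_\aut+H_\aut\otimes C
+\kappa\,C\otimes C,\qquad \cK=e^{\hbar\Omega}.
\end{equation}
Then $(\id\otimes\alpha_j)\Omega=H_j$.
For $\beta=\sum n_j\alpha_j$ we write $H_\beta=\sum n_jH_j$,
and we say that $w$ has weight $\beta$ if $w\ra H=-\beta(H)w$.

Starting from $\Hf_0=\env(\alg{h})[[\hbar]]$ with R-matrix $\cK$,
we shall apply Theorem~\ref{thm:majid} to three modules $W_1,W_2,W_3$
and obtain $\Hf_0\subset\Hf_1\subset\Hf_2\subset\Hf_3$.
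Each $W_k$ contains a vector $E_k$ of weight $\alpha_k$ which is killed by the $F_i$ with $i<k$.
Its dual partner $F_k$ has $\langle E_k,F_k\rangle=d_k$, where $d=(1,-1,-1)$.
The pair $E_2,F_2$ is odd and the other two are even.

Everything is graded by height, with $E_i,H,F_i$ of heights $1,0,-1$.
At each stage $\cS=\cK\Theta$, where $\Theta-1$ is a sum of terms of heights $(k,-k)$ with $k>0$.
Only $\cK$ therefore contributes to \eqref{eq:cross} and \eqref{eq:copro} for $E_k$ and $F_k$:
\begin{equation}\label{eq:simple}
[E_k,F_k]=d_k\frac{q^{H_k}-q^{-H_k}}{t},\qquad
\begin{aligned}
\bar\Delta E_k&=E_k\otimes q^{H_k}+1\otimes E_k,\\
\bar\Delta F_k&=F_k\otimes1+q^{-H_k}\otimes F_k .
\end{aligned}
\end{equation}
Consequently \eqref{eq:adjoint} reads
\begin{equation}\label{eq:action}
\begin{gathered}
w\ra H=[w,H],\qquad w\ra F_i=q^{H_i}[w,F_i],\\
w\ra E_i=wE_i-(-1)^{|w||E_i|}E_i\,q^{-H_i}wq^{H_i}.
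\end{gathered}
\end{equation}

\paragraph{Mirror symmetry.}
Let $\sigma$ reverse products (without signs), send $\hbar$ to $-\hbar$, fix $\alg{h}$
and exchange $E_i\leftrightarrow F_i$. On tensors, $\sigma(a\otimes b)=\sigma(b)\otimes\sigma(a)$.
Suppose that $\sigma$ acts on $\Hf$, commutes with $\bar\Delta$ and inverts $\cS$,
as it does for $\Hf_0$.

In each of our modules the generators act by matrices which are even in $\hbar$.
Each module also has a constant non-degenerate symmetric form
for which $E_i$ is adjoint to $F_i$ and $\alg{h}$ is self-adjoint.
We can therefore take $W^*$ to be a mirror copy $\sigma W$,
with $\sigma(h)\la\sigma(w)=\sigma(w\ra h)$ and with $\langle w,\sigma w'\rangle$
given on basis vectors by the form.
Now $\sigma$ turns $\Psi$ into the inverse of $\Psi^{\mathsf T}$, so it exchanges $\B^+$ and $\B^-$.
It also exchanges the two halves of \eqref{eq:adjoint} and of \eqref{eq:copro},
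and the two sums in \eqref{eq:cross}.
Hence $\sigma$ extends to the new algebra and commutes with its coproduct.
We need only derive one relation of each mirror pair.

\paragraph{Factorization.}
The following two lemmas are proved in the appendices.

\begin{lemma}\label{lem:factor}
Let $W$ be flat, with components $W_{(m)}$ of height $m$.
On words in $W_{(m)}$ the pairing is \eqref{eq:pairing} with $\Psi$ replaced by
$\Psi_0(u)=\tau(u\ra\cK^{-1})$.
The element $\Theta_W$ is the product of the canonical elements of these restricted pairings,
in order of decreasing height.
\end{lemma}

If $W_{(m)}$ is spanned by one even vector $w$ of weight $\beta$,
then $(w^n,f^n)=[n;q^{-\beta(H_\beta)}]!\,\langle w,f\rangle^n$.
The one-dimensional components that we shall meet thus contribute the factors
\begin{equation}\label{eq:factors}
\begin{gathered}
\Theta[E_1]=\exp_{q^{-2}}(tE_1\otimes F_1),\qquad
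\Theta[E_3]=\exp_{q^{2}}(-tE_3\otimes F_3),\\
\Theta[Y]=1+t\,Y\otimes\sigma Y\quad\text{for odd $Y$ with }\langle Y,\sigma Y\rangle=-1 .
\end{gathered}
\end{equation}
We use the notation $\Theta[Y]$ for any odd element $Y$.
Since $\sigma$ inverts the factors \eqref{eq:factors} and reverses their order,
it will invert the R-matrices of $\Hf_1$ and $\Hf_2$, as was assumed above.

\begin{lemma}\label{lem:reorder}
If $Y$ is odd, $Y^2=0$ and $E_1^2Y-(q+q^{-1})E_1YE_1+YE_1^2=0$, then
\begin{equation}
\Theta[E_1]\;\Theta[YE_1-qE_1Y]\;\Theta[Y]=\Theta[Y]\;\Theta[E_1Y-qYE_1]\;\Theta[E_1].
\end{equation}
\end{lemma}

\paragraph{Presentations.}
We shall compare our algebras with given presentations by the following remark.
\begin{itemize}
\item[$(*)$] A homomorphism from a complete algebra $A$ to a torsion-free algebra $A'$ is injective
if some elements which span $A/\hbar A$ have linearly independent images in $A'/\hbar A'$.
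\end{itemize}
Indeed, a non-zero element of $A$ has the form $\hbar^ka$ with $a\notin\hbar A$.
The relations to be compared with are the Chevalley--Serre relations
\begin{equation}\label{eq:CS}
\begin{gathered}{}
[H,H']=0,\qquad [H,E_j]=\alpha_j(H)E_j,\qquad
[E_i,F_j]=d_i\delta_{ij}\frac{q^{H_i}-q^{-H_i}}{t},\\
[E_1,E_3]=E_2^2=0,\qquad E_i^2E_2-(q+q^{-1})E_iE_2E_i+E_2E_i^2=0\quad(i=1,3),
\end{gathered}
\end{equation}
always taken together with their mirror images.

\subsection{The example of $\env_q(\alg{sl}(2|1))$}

The module $W_1=\Bbbk E_1$ is flat because $\Lambda^2W_1=0$.
It gives $\Hf_1$, which is $\env_q(\alg{sl}(2))$ with an enlarged Cartan sub-algebra.

Let $W_2$ be the odd doublet with basis $E_2,E_{21}$ of weights $\alpha_2$ and $\alpha_1+\alpha_2$.
The non-zero root actions are $E_2\ra E_1=E_{21}$ and $E_{21}\ra F_1=E_2$,
and the form is minus the identity.
The vector $E_2\otimes E_2$ lies in $\ker(1+\Psi)$.
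Together with its images under $E_1$ and $E_1^2$ it spans $\Lambda^2W_2$ modulo $\hbar$,
so $W_2$ is flat.

In $\Hf_2$ we have $E_2^2=0$ and, by \eqref{eq:action}, $E_{21}=E_2E_1-qE_1E_2$.
The equation $E_{21}\ra E_1=0$ is the cubic Serre relation.
So the relations \eqref{eq:CS} without $E_3,F_3$ hold.
Modulo $\hbar$ they allow all monomials in $E_1,E_2,E_{21}$, their mirror images and $\alg{h}$
to be ordered, so by $(*)$ they present $\Hf_2$.
With $E_{12}=E_1E_2-qE_2E_1$, the two lemmas give its R-matrix
\begin{equation}\label{eq:S2}
\cS=\cK\,\Theta[E_1]\,\Theta[E_{21}]\,\Theta[E_2]=\cK\,\Theta[E_2]\,\Theta[E_{12}]\,\Theta[E_1].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximally extended $\env_q(\alg{psl}(2|2))$}
\label{sec:statement}

We now state the result of \cite{BdLH}, leaving the proof to the next three sections.
As in that paper we write $\alg{sg}=\alg{psl}(2|2)\ltimes\mathbb{C}^3$ and
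$\alg{g}=\alg{sl}(2)\ltimes\alg{sg}$. Their dimensions are $17$ and $20$.

\paragraph{Central extension.}
The algebra $\env_q(\alg{sg})$ of \cite{BK} is generated by $H_i,E_i,F_i$, $i=1,2,3$,
subject to \eqref{eq:CS}. The $H_i$ are primitive, and
\begin{equation}\label{eq:DeltaE}
\Delta E_i=E_i\otimes1+q^{-H_i}\otimes E_i,\qquad
\Delta F_i=F_i\otimes q^{H_i}+1\otimes F_i .
\end{equation}
Besides $E_{12}$, its non-simple generators are
\begin{equation}\label{eq:nonsimple}
E_{32}=E_3E_2-q^{-1}E_2E_3,\qquad E_{132}=E_1E_{32}-qE_{32}E_1,\qquad P=[E_{12},E_{32}].
\end{equation}
The mirror images of $E_{12},E_{32},E_{132},P$ are called $F_{21},F_{23},F_{213},K$.

\paragraph{Maximal extension.}
The algebra $\env_{q,\kappa}(\alg{g})$ has three more even generators
$H_\aut$, $L$ and $M=\sigma L$. Its relations are \eqref{eq:CS}, now for all $H\in\alg{h}$, and
\begin{equation}\label{eq:Lrel}
\begin{gathered}{}
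[L,H_1]=[L,H_3]=[L,E_1]=[L,F_1]=0,\\
\begin{aligned}{}
[H_\aut,L]&=2L, & [H_2,L]&=-\frac{t}{2\hbar}P,\\
[L,E_2]&=\tfrac12t\,E_2P, & [L,F_2]&=q\,(E_{132}+tE_{32}E_1)\,q^{-H_2},\\
[L,E_3]&=qt\,E_{32}E_{132},\qquad & [L,F_3]&=q^{-1}t\,q^{H_3}E_2E_{12},
\end{aligned}\\
[L,M]=-\tfrac12(q^{2C}+q^{-2C})(H_\aut+\kappa C),
\end{gathered}
\end{equation}
with their mirror images. The element $H_\aut$ is primitive, $\Delta M=\sigma(\Delta L)$, and
\begin{align}
\Delta L={}&L\otimes1+q^{-2C}\otimes L+\tfrac12t\,(H_\aut+\kappa C)q^{-2C}\otimes P
+qt\,(E_{132}+tE_{32}E_1)q^{-H_2}\otimes E_2\nonumber\\
&-t\,E_{32}q^{-H_1-H_2}\otimes E_{12}-q^{-1}t^2E_3q^{-H_1-2H_2}\otimes E_2E_{12}.
\label{eq:DeltaL}
\end{align}
The formulas of \cite{BdLH} contain a second parameter $\omega$.
It is restored by writing $H_\aut+\omega C$ for $H_\aut$ throughout,
which does not change the Hopf algebra.

\begin{theorem}\label{thm:main}
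For every $\kappa\in\mathbb{C}$ the following hold.
\begin{enumerate}
\item[(i)] $\env_{q,\kappa}(\alg{g})$ is a Hopf algebra.
It is topologically free, reduces to $\env(\alg{g})$ modulo $\hbar$,
and contains $\env_q(\alg{sg})$ as a Hopf sub-algebra.
\item[(ii)] It has the universal R-matrix
\begin{align}
\cR={}&(1+tE_2\otimes F_2)\,(1+tE_{12}\otimes F_{21})\nonumber\\
&\cdot\exp\Bigl[t\,g_1(x)\,(P\otimes M+L\otimes K)-\frac{\kappa}{4\hbar}\,g_2(x)\Bigr]\nonumber\\
&\cdot(1+tE_{32}\otimes F_{23})\,(1+tE_{132}\otimes F_{213})\nonumber\\
&\cdot\exp_{q^{-2}}(tE_1\otimes F_1)\,\exp_{q^2}(-tE_3\otimes F_3)\;e^{\hbar\Omega},
\label{eq:R}
\end{align}
where $x=t^2P\otimes K$, $g_1(x)=x^{-1}\log(1+x)$ and $g_2(x)=\Li_2(-x)+\log(1+x)$.
\item[(iii)] It is the quantum double of its Borel sub-algebra, generated by $\alg{h}$, the $E_i$ and $L$,
with the two copies of $\alg{h}$ identified.
\item[(iv)] It is minimal: a Lie superalgebra which contains $\alg{sg}$ and has a
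non-degenerate even invariant form has dimension at least $20$.
\end{enumerate}
\end{theorem}

The classical limit of a double carries such a form, also after the identification in (iii).
Part (iv) is thus a precise version of the description of $\env_{q,\kappa}(\alg{g})$
in \cite{BdLH} as the smallest extension of this kind.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending the algebra}
\label{sec:extend}

This section proves part (i). Throughout, $\cS$ is the R-matrix \eqref{eq:S2} of $\Hf_2$.

\subsection{The module}

Let $W_3$ have the basis $E_3,E_{32},E_{321},P,L$, of heights $1,2,3,4,4$,
in which $E_{32}$ and $E_{321}$ are odd. For the moment these are just symbols.
The non-zero right actions of the root generators are
\begin{equation}\label{eq:module}
E_3\;\underset{F_2}{\overset{E_2}{\rightleftarrows}}\;E_{32}\;
\underset{F_1}{\overset{E_1}{\rightleftarrows}}\;E_{321}\;\xrightarrow{\ E_2\ }\;P,
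\qquad\qquad L\;\xrightarrow{\ F_2\ }\;-E_{321}.
\end{equation}
The first four vectors have the weights $\alpha_3$, $\alpha_2+\alpha_3$,
$\alpha_1+\alpha_2+\alpha_3$ and $\alpha_1+2\alpha_2+\alpha_3$.
The vector $L$ forms a Jordan block with $P$:
\begin{equation}\label{eq:jordan}
L\ra H_\aut=-2L,\qquad L\ra H_1=L\ra H_3=0,\qquad L\ra H_2=\frac{t}{2\hbar}P .
\end{equation}
In particular $L\ra q^{\pm H_2}=L\pm\frac12tP$.

This is an $\Hf_2$-module.
The arrows respect the weights and commute with the nilpotent map $L\mapsto P$.
The products $E_iF_j$ and $F_jE_i$ with $i\ne j$, the squares $E_i^2$ and $F_i^2$,
and $E_1E_2E_1$, $F_1F_2F_1$ all act as zero.
The commutator $[E_1,F_1]$ acts as $\mathrm{diag}(0,1,-1,0,0)$, as does $H_1$.
Finally $[E_2,F_2]$ fixes $E_3$ and $E_{32}$, kills $E_{321}$ and $P$, and sends $L$ to $-P$.
So does $-(q^{H_2}-q^{-H_2})/t$.

The symmetric form has the non-zero entries
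\begin{equation}\label{eq:form}
\langle E_3,F_3\rangle=\langle E_{32},\sigma E_{32}\rangle=\langle E_{321},\sigma E_{321}\rangle=-1,
\qquad\langle L,K\rangle=\langle P,M\rangle=1,
\end{equation}
where $K=\sigma P$ and $M=\sigma L$. Its adjointness properties can be read off \eqref{eq:module}.

\subsection{Flatness}

Abbreviate $X=E_{321}$, $Y=E_{32}$, $Z=E_3$, and omit the tensor sign in $W_3\otimes W_3$.
Write $\cS^{-1}=\Theta^{-1}\cK^{-1}$.
The factor $\Theta^{-1}$ fixes $LX$ and $PX$, because the $E_i$ kill $L$ and $P$.
On $XL$ only its terms $1-tE_2\otimes F_2$ act, giving $XL+tPX$.
When one tensor factor is $X$, the element $\cK^{-1}$ acts on the other as $q^{H_1+H_2+H_3}$.
Hence
\begin{equation}
\Psi(LX)=XL+\tfrac12tXP,\qquad
\Psi(XL)=LX+\tfrac12tPX+tXP,\qquad
\Psi(PX)=XP ,
\end{equation}
and therefore
\begin{equation}\label{eq:key}
\rho=LX-XL+\tfrac12tPX\ \in\ \ker(1+\Psi).
\end{equation}

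The kernel is a submodule. Acting on $\rho$ through the coproduct \eqref{eq:simple}
gives, up to invertible scalars,
\begin{equation}\label{eq:twelve}
\begin{aligned}
\rho&\xrightarrow{F_1}LY-YL+\tfrac12tPY\xrightarrow{F_2}LZ-ZL+XY+qYX,\\
\rho&\xrightarrow{E_2}LP-PL\xrightarrow{F_2}PX-XP\xrightarrow{F_1}PY-YP\xrightarrow{F_2}PZ-ZP,\\
\rho&\xrightarrow{F_2}XX\xrightarrow{F_1}YX+qXY\xrightarrow{F_1}YY
\xrightarrow{F_2}ZY-qYZ\xrightarrow{E_1}ZX-qXZ .
\end{aligned}
\end{equation}
Modulo $\hbar$ these twelve vectors are a basis of $\Lambda^2W_3$.
So $W_3$ is flat, and Theorem~\ref{thm:majid} provides a quasi-triangular Hopf algebra $\Hf_3$.
It has a topological basis of ordered monomials in $20$ generators:
four from $\alg{h}$, and $1+2+5$ from the modules on either side.

\subsection{Identification}

It remains to read off the formulas of Sec.~\ref{sec:statement} in $\Hf_3$.

\paragraph{Algebra.}
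Translate \eqref{eq:module} and \eqref{eq:jordan} by means of \eqref{eq:action}.
The vector $E_3$ commutes with $E_1,F_1,F_2$, the vector $E_{32}$ is the element \eqref{eq:nonsimple}, and
\begin{equation}
E_{321}=E_{32}E_1-qE_1E_{32}=-q(E_{132}+tE_{32}E_1),\qquad P=[E_{321},E_2].
\end{equation}
Expanding with $E_2^2=[E_1,E_3]=0$, both $[E_{321},E_2]$ and $[E_{12},E_{32}]$ equal
\[
E_1E_2E_3E_2+E_2E_1E_2E_3+E_3E_2E_1E_2+E_2E_3E_2E_1-(q+q^{-1})E_2E_1E_3E_2 .
\]
So $P$ also agrees with \eqref{eq:nonsimple}.
The action on $L$ is the first three lines of \eqref{eq:Lrel}.
For instance, $L\ra E_2=0$ says $LE_2=E_2(L+\frac12tP)$.

The relation $ZY=qYZ$ in \eqref{eq:twelve} is the cubic Serre relation for $E_3$,
which with \eqref{eq:simple} completes \eqref{eq:CS}.
Using $YX=-qXY$ and $Y^2=0$, the first line of \eqref{eq:twelve} gives
\begin{equation}
[L,E_3]=(q^2-1)XY=qt\,E_{32}E_1E_{32}=qt\,E_{32}E_{132}.
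\end{equation}

\paragraph{Cross-relations.}
By \eqref{eq:S2},
\[
\cS_{21}^{-1}=\Theta[E_1]_{21}^{-1}\,(1+tF_{21}\otimes E_{12})\,(1+tF_2\otimes E_2)\,\cK^{-1}.
\]
The first factor acts trivially on $L$, while $F_2$, $F_{21}$, $F_{21}F_2$ send $L$ to
$-E_{321}$, $-E_{32}$, $-E_3$. Hence
\begin{align}
\sum(L\ra s)\otimes s'={}&L\otimes q^{2C}-\tfrac12t\,P\otimes(H_\aut+\kappa C)q^{2C}
-t\,E_{321}\otimes E_2q^{H_1+H_2+H_3}\nonumber\\
&-t\,E_{32}\otimes E_{12}q^{H_2+H_3}+t^2E_3\otimes E_{12}E_2q^{H_3}.
\label{eq:coaction}
\end{align}
Insert this into \eqref{eq:cross}. The second sum there vanishes for $f=F_3$,
and for $f=M$ it is the mirror image of the first. We find
\begin{equation}
[L,F_3]=-t\,E_{12}E_2q^{H_3},\qquad
[L,M]=-\tfrac12(q^{2C}+q^{-2C})(H_\aut+\kappa C).
\end{equation}
As $E_{12}E_2=-qE_2E_{12}$, this completes \eqref{eq:Lrel}.
In the same way $\sum(P\ra s)\otimes s'=P\otimes q^{2C}$ gives
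\begin{equation}\label{eq:momenta}
[P,F_3]=[P,K]=0,\qquad [L,K]=[P,M]=\frac{q^{2C}-q^{-2C}}{t}.
\end{equation}

\paragraph{Coalgebra.}
The element $\cK$ is an abelian twist. So $\Hf_3$ is also a quasi-triangular Hopf algebra with
\begin{equation}\label{eq:twist}
\Delta(a)=\cK^{-1}\bar\Delta(a)\,\cK,\qquad \cR=\cK^{-1}\,\cS\,\Theta_{W_3}\,\cK ,
\end{equation}
and $\sigma$ commutes with $\Delta$. For $w,y$ of weights $\alpha,\beta$ we have
$\cK^{-1}(w\otimes yq^{H_\alpha})\cK=q^{-H_\beta}w\otimes y$.
This turns \eqref{eq:simple} into \eqref{eq:DeltaE}.
The first two terms of \eqref{eq:coaction} are $\cK(L\otimes1)\cK^{-1}$, and thus
\begin{align}
\Delta L={}&L\otimes1+q^{-2C}\otimes L+\tfrac12t\,(H_\aut+\kappa C)q^{-2C}\otimes P
-t\,q^{-H_2}E_{321}\otimes E_2\nonumber\\
&-t\,q^{-H_1-H_2}E_{32}\otimes E_{12}+t^2q^{-H_1-2H_2}E_3\otimes E_{12}E_2 .
\end{align}
Moving the Cartan factors to the right gives \eqref{eq:DeltaL}.

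\paragraph{No further relations.}
We now have homomorphisms $\env_q(\alg{sg})\to\env_{q,\kappa}(\alg{g})\to\Hf_3$,
of which the second is onto. Modulo $\hbar$, the first two algebras are enveloping algebras,
and we bound the dimensions of their Lie superalgebras.

Classically, $\ad E_1$ and $\ad E_3$ commute and their squares kill $E_2$.
So they preserve the span $V$ of $E_2,E_{12},E_{32},E_{132}$.
Applying $(\ad E_1)^i(\ad E_3)^j$ with $0\le i,j\le2$ to $[E_2,E_2]=0$ shows that all brackets
of these four vectors vanish, except $[E_{12},E_{32}]=-[E_2,E_{132}]=P$.
Then $P$ commutes with $E_1$ and $E_3$, and also with $E_2$ because $(\ad E_2)^2=0$.
The $E_i$ therefore generate the span of $E_1,E_3,V,P$.
By the usual triangular decomposition, the first Lie superalgebra is spanned by $7+3+7$ elements.
It is normalized by $H_\aut,L,M$, whose mutual brackets are prescribed,
so the second is spanned by $20$ elements.

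The ordered monomials in these elements are independent in $\Hf_3/\hbar\Hf_3$.
By $(*)$, both $\env_q(\alg{sg})$ and $\env_{q,\kappa}(\alg{g})$ embed in $\Hf_3$,
and so $\env_{q,\kappa}(\alg{g})=\Hf_3$.
Modulo $\hbar$, \eqref{eq:momenta} shows that $H_\aut$, $L+\frac14\kappa P$ and $M+\frac14\kappa K$
span an $\alg{sl}(2)$. It acts on $\alg{sg}$ by the outer derivations given by \eqref{eq:Lrel},
so the classical Lie superalgebra is $\alg{g}$. This proves (i).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{R-matrix}
\label{sec:R}

\subsection{Ordering}

Let $\Theta_{LP}$ be the canonical element of the height-four component of $W_3$.
By \eqref{eq:twist}, \eqref{eq:S2} and Lemma~\ref{lem:factor},
\begin{equation}
\cR=\Theta[E_2]\,\Theta[E_{12}]\,\Theta[E_1]\cdot
\Theta_{LP}\,\Theta[E_{321}]\,\Theta[E_{32}]\,\Theta[E_3]\cdot\cK .
\end{equation}
The factor $\Theta[E_1]$ commutes with $\Theta_{LP}$, since $E_1$ and $F_1$ commute with $L,P,K,M$.
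Lemma~\ref{lem:reorder} applies to $Y=E_{32}$, because $Y^2=0$ and $E_{321}\ra E_1=0$. Hence
\begin{equation}
\cR=\Theta[E_2]\,\Theta[E_{12}]\;\Theta_{LP}\;\Theta[E_{32}]\,\Theta[E_{132}]\,
\Theta[E_1]\,\Theta[E_3]\,\cK .
\end{equation}
This is \eqref{eq:R} up to the evaluation of $\Theta_{LP}$.

\subsection{Computation}

By \eqref{eq:twelve}, $\Theta_{LP}$ is the canonical element for the polynomial rings
$\Bbbk[L,P]$ and $\Bbbk[K,M]$. We treat it as a series in four commuting variables.
Let $N$ be the degree in $L$ and $P$, and put $n=P\,\partial/\partial L$ and $\lambda=\kappa/4\hbar$.
On $\Bbbk[L,P]$ the elements $H_1,H_3,H_\aut,C$ act as $0$, $0$, $-2N$, $tn/2\hbar$.
So the braiding of Lemma~\ref{lem:factor} is
\begin{equation}\label{eq:psi0}
\Psi_0=\tau\circ\exp\bigl[t\,(N\otimes n+n\otimes N)-\lambda t^2\,n\otimes n\bigr].
\end{equation}

\paragraph{Difference equation.}
To treat $K$ and $M$ together, adjoin a number $\epsilon$ with $\epsilon^2=0$ and put $f=K+\epsilon M$.
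Define an operator $D$ by $(Db,c)=(b,cf)$. The canonical element then satisfies
\begin{equation}\label{eq:eigen}
D\,\Theta_{LP}=tf\,\Theta_{LP}.
\end{equation}
Together with the constant term $1$ this determines $\Theta_{LP}$,
since the only elements of $\Bbbk[L,P]$ killed by $D$ are the constants.

Put $\chi(w)=\langle w,f\rangle$, so that $\chi(L)=1$, $\chi(P)=\epsilon$ and $\chi(nw)=\epsilon\chi(w)$.
Sort the permutations in \eqref{eq:pairing} by the letter which they move to the last place.
With \eqref{eq:psi0} this gives
\begin{equation}\label{eq:leibniz}
D(w_1\cdots w_m)=\sum_{i=1}^m w_1\cdots w_{i-1}\,\chi(w_i)\,T(w_{i+1}\cdots w_m),
\qquad T=e^{tn+\epsilon t(N-\lambda tn)} .
\end{equation}
The operator $T$ is an algebra automorphism, and for $w=L$ and $w=P$ one has
\[
Tw-w=z\,\chi(w),\qquad z=tP+\epsilon t\,(L+tP-\lambda tP).
\]
After multiplication by $z$ the sum \eqref{eq:leibniz} telescopes, so $zD=T-1$.
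As $z$ is not a zero divisor, \eqref{eq:eigen} is equivalent to
\begin{equation}\label{eq:difference}
T\,\Theta_{LP}=(1+tzf)\,\Theta_{LP}.
\end{equation}

\paragraph{Solution.}
In the variables $x=t^2PK$, $u=L/(tP)$ and $v=M/(tK)$ we have $N=x\partial_x$ and $tn=\partial_u$. Thus
\[
T=\bigl(1+\epsilon t\,(x\partial_x-\lambda\partial_u)\bigr)e^{\partial_u},\qquad
tzf=x+\epsilon t\,x\,(u+v+1-\lambda).
\]
Consider $(1+x)^{u+v}\phi(x)$, which is a power series in $L,P,K,M$ because $x(u+v)=t(LK+PM)$.
It satisfies \eqref{eq:difference} at order $\epsilon^0$. At order $\epsilon$ the equation becomes
\[
x(u+v+1)+(1+x)\frac{x\phi'}{\phi}-\lambda(1+x)\log(1+x)=x(u+v+1-\lambda),
\]
that is,
\begin{equation}
\frac{x\phi'}{\phi}=\lambda\Bigl(\log(1+x)-\frac{x}{1+x}\Bigr)=-\lambda\,x\,g_2'(x).
\end{equation}
So $\phi=e^{-\lambda g_2}$ gives the solution with constant term $1$, namely
\begin{equation}
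\Theta_{LP}=\exp\Bigl[t\,g_1(x)\,(P\otimes M+L\otimes K)-\frac{\kappa}{4\hbar}\,g_2(x)\Bigr].
\end{equation}
This proves (ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical limit}
\label{sec:classical}

\paragraph{Lie bialgebra.}
Let $B^+$ be the sub-algebra generated by $\alg{h}$, the $E_i$ and $L$, and let $B^-=\sigma B^+$.
Each is the product of $\Hf_0$ with the three algebras $\B^+$, respectively $\B^-$.
By \eqref{eq:DeltaE} and \eqref{eq:DeltaL} they are Hopf sub-algebras,
and they quantize the twelve-dimensional Borel sub-algebras $\alg{b}^\pm$.
The R-matrix lies in $B^+\otimes B^-$ and expands as $\cR=1+2\hbar\,r+O(\hbar^2)$, where
\begin{align}
r={}&E_1\otimes F_1-E_3\otimes F_3+E_2\otimes F_2+E_{12}\otimes F_{21}
+E_{32}\otimes F_{23}+E_{132}\otimes F_{213}\nonumber\\
&+P\otimes M+L\otimes K+\tfrac12\Omega .
\end{align}
This is a non-degenerate tensor in $\alg{b}^+\otimes\alg{b}^-$.

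\paragraph{Quantum double.}
Let $(B^+)^*$ be the dual quantized enveloping algebra \cite{Drinfeld},
generated by the functionals dual to the twelve generators, divided by $\hbar$.
By the last two axioms in \eqref{eq:axioms}, the map $\varphi\mapsto(\varphi\otimes\id)\cR$
is a Hopf algebra map $(B^+)^{*\mathrm{cop}}\to B^-$.
Modulo $\hbar$ it is induced by $2r$, so it is an isomorphism.

The first axiom in \eqref{eq:axioms}, taken for $a\in B^+$ and paired with $\varphi$ in the first factor,
is the cross-relation of the double.
Multiplication is therefore a Hopf algebra map from the double $B^+\otimes B^-$
onto $\env_{q,\kappa}(\alg{g})$, and it identifies the two copies of $\alg{h}$.
The quotient of the double by this identification is spanned modulo $\hbar$
by ordered monomials in $20$ generators.
By $(*)$ it equals $\env_{q,\kappa}(\alg{g})$. This proves (iii).

\paragraph{Minimality.}
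Let $\alg{a}\supset\alg{sg}$ have a non-degenerate even invariant form,
and let $\alg{z}$ be the span of $C,P,K$.
Since $\alg{z}$ is central in $\alg{sg}$, it is orthogonal to $[\alg{sg},\alg{sg}]=\alg{sg}$.
So $\alg{sg}$ lies in $\alg{z}^\perp$, which has codimension three, and $\dim\alg{a}\ge17+3$.
This proves (iv) and completes the proof of Theorem~\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and discussion}

Maximally extended $\alg{sl}(2|2)$ is the double-bosonization of the module \eqref{eq:module},
up to an abelian twist. The only consistency conditions to be checked by hand
were the module relations and \eqref{eq:key}.

The construction also locates the special features observed in \cite{BdLH}.
The arrows $L\to-E_{321}\to-P$ make $[E_2,F_2]$ act by a non-zero nilpotent map.
This forces the Jordan block \eqref{eq:jordan}, and with it the bare factor of $\hbar$
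and the unexponentiated $H_\aut$.
The conditions $(\id\otimes\alpha_j)\Omega=H_j$ fix a symmetric tensor $\Omega$
only up to multiples of $C\otimes C$, and this freedom is $\kappa$.
The dilogarithm comes from the corresponding term $n\otimes n$ in the braiding \eqref{eq:psi0}.
Equation \eqref{eq:difference} has the form of the difference equation of a q-exponential
expanded to first order. This matches the explanation of the dilogarithm given in \cite{BHH}.

The Hubbard model and AdS/CFT require Yangian or quantum affine extensions,
which we have not treated. It would be interesting to see whether these can be reached
by adjoining one further module.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orthogonality of ordered monomials}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Since $\cS^{-1}=\Theta^{-1}\cK^{-1}$, the braiding sends adjacent letters of heights $(a,b)$
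to a sum of terms of heights $(b-k,a+k)$ with $k\ge0$. The term with $k=0$ is $\Psi_0$.
In other words, the letter which moves to the right gains the height which the other one loses.

Let $u$ and $v$ be words in $W$ and $W^*$ whose heights, in absolute value,
form weakly decreasing sequences $h$ and $h'$.
Consider a non-zero contribution to $\langle\Psi_\pi u,v\rangle$ with a fixed $k$ at each crossing.
Label the letters of $u$ by their initial positions, and let $\tilde h_i$ be the final height of letter $i$.
In a reduced word two letters cross at most once, so it is always the smaller label which gains.
As $h'$ is the decreasing rearrangement of $\tilde h$, we have for every $m$
\begin{equation}
h_1+\dots+h_m\ \le\ \tilde h_1+\dots+\tilde h_m\ \le\ h'_1+\dots+h'_m .
\end{equation}
A crossing read backwards obeys the same rule.
So the outer inequality also holds with $h$ and $h'$ exchanged, and therefore $h=\tilde h=h'$.
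It follows that $k=0$ at every crossing, and that $\pi$ only permutes letters of equal height.

On ordered monomials the pairing is thus the tensor product of the pairings defined by $\Psi_0$
on the components $W_{(m)}$. The canonical element is the product of theirs, in the same order.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reordering the factors}

\begin{proof}[Proof of Lemma~\ref{lem:reorder}]
Write $\bar Y=\sigma Y$, and put
\begin{align*}
a&=t\,E_1\otimes F_1, & c&=t\,(E_1Y-qYE_1)\otimes(\bar YF_1-q^{-1}F_1\bar Y),\\
b&=t\,Y\otimes\bar Y, & c'&=t\,(YE_1-qE_1Y)\otimes(F_1\bar Y-q^{-1}\bar YF_1).
\end{align*}
With $e=\exp_{q^{-2}}(a)$, the claim is $e\,(1+c')(1+b)=(1+b)(1+c)\,e$.

Expanding gives $[a,b]=c-c'$.
The cubic relation and its mirror image give $ac=q^{-2}ca$ and $c'a=q^{-2}ac'$. Hence
\[
[a^n,b]=[n;q^{-2}]\,(ca^{n-1}-a^{n-1}c'),
\]
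and summing over $n$ yields $e\,(b+c')=(b+c)\,e$.

For the remaining terms, $Y^2=0$ gives $c'b=bc=q^{-1}t^2\,YE_1Y\otimes\bar YF_1\bar Y$.
Multiplying the cubic relation by $Y$ on either side shows that $YE_1Y$ commutes with $E_1$,
and likewise for the mirror image. Therefore $e\,c'b=bc\,e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{Quantum groups}, J.~Sov.~Math. 41 (1988) 898.

\bibitem{Shastry} B.~S.~Shastry, \emph{Decorated star-triangle relations and exact integrability
of the one-dimensional Hubbard model}, J.~Stat.~Phys. 50 (1988) 57.

\bibitem{Bsu22} N.~Beisert, \emph{The $su(2|2)$ dynamic S-matrix},
Adv.~Theor.~Math.~Phys. 12 (2008) 945, hep-th/0511082.

\bibitem{BAna} N.~Beisert, \emph{The analytic Bethe ansatz for a chain with centrally extended
$su(2|2)$ symmetry}, J.~Stat.~Mech. (2007) P01017, nlin/0610017.

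\bibitem{BK} N.~Beisert and P.~Koroteev, \emph{Quantum deformations of the one-dimensional
Hubbard model}, J.~Phys. A41 (2008) 255204, arXiv:0802.0777.

\bibitem{BdLH} N.~Beisert, M.~de Leeuw and R.~Hecht,
\emph{Maximally extended $\alg{sl}(2|2)$ as a quantum double}, arXiv:1602.04988.

\bibitem{BHH} N.~Beisert, R.~Hecht and B.~Hoare, \emph{Maximally extended $\alg{sl}(2|2)$,
q-deformed $\alg{d}(2,1;\epsilon)$ and 3D kappa-Poincar\'e}, arXiv:1704.05093.

\bibitem{Majid} S.~Majid, \emph{Double-bosonization of braided groups and the construction of
$U_q(\alg{g})$}, Math.~Proc.~Cambridge Philos.~Soc. 125 (1999) 151, q-alg/9511001.

\bibitem{HuHu} H.~Hu and N.~Hu, \emph{Double-bosonization and Majid's conjecture, (I):
rank-induction of $ABCD$}, arXiv:1505.02612.

\bibitem{KT} S.~M.~Khoroshkin and V.~N.~Tolstoy, \emph{Universal R-matrix for quantized
(super)algebras}, Commun.~Math.~Phys. 141 (1991) 599.

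\bibitem{Ufer} S.~Ufer, \emph{PBW bases for a class of braided Hopf algebras},
J.~Algebra 280 (2004) 84.

\bibitem{AzizMajid} R.~Aziz and S.~Majid, \emph{Co-double bosonisation and dual bases of
$c_q[SL_2]$ and $c_q[SL_3]$}, arXiv:1703.03456.

\end{thebibliography}

\end{document}
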